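\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\RR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Collapse of dipolar BEC without symmetry]{Collapse of dipolar Bose--Einstein condensates without symmetry, up to and beyond the Ground State energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Gross--Pitaevskii equation for a dipolar condensate, with data in $H^1(\R^3)$ and no assumption of symmetry or spatial decay. We show that a negative virial functional forces finite time collapse whenever the energy is below, equal to, or slightly above that of the Ground States. Below this level collapse occurs in both time directions, with a sharp logarithmic bound on the lifespan. At this level it can fail in at most one direction, and the solution then converges exponentially to a standing wave. The results at and above the threshold are new for the cubic NLS as well. The proof combines a virial multiplier recently introduced by B.~Yang, a weighted estimate for the dipolar field, and a bound on the momentum flux near Ground States which requires neither their uniqueness nor their nondegeneracy.
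\end{abstract}

\maketitle

\section{Introduction}

In a Bose--Einstein condensate of atoms carrying a dipole moment, the contact interaction competes with a long-range force which is attractive in some directions and repulsive in others. When attraction prevails, the gas may collapse. With no trap, and with the dipoles aligned along the $x_3$ axis, the dimensionless model is the Gross--Pitaevskii equation (GPE)
\begin{equation}\label{GP}
\left\{\begin{aligned}
i\partial_tu+\tfrac12\Delta u&=\lambda_1|u|^2u+\lambda_2(K*|u|^2)u,\qquad (t,x)\in\R\times\R^3,\\
u(0)&=u_0\in H^1(\R^3).
\end{aligned}\right.
\end{equation}
Here $\lambda_1,\lambda_2\in\R$ and, see Carles, Markowich and Sparber \cite{CMS},
\[
K(x)=\frac{x_1^2+x_2^2-2x_3^2}{|x|^5},\qquad \hat K(\xi)=\frac{4\pi}3\Big(\frac{3\xi_3^2}{|\xi|^2}-1\Big).
\]
The \emph{Unstable Regime} is the set of parameters for which $\lambda_1+\lambda_2\hat K$ takes negative values:
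\begin{equation}\label{UR}
\min\Big\{\lambda_1-\frac{4\pi}3\lambda_2,\ \lambda_1+\frac{8\pi}3\lambda_2\Big\}<0 .
\end{equation}
It contains the focusing cubic NLS, which corresponds to $\lambda_2=0$ and $\lambda_1<0$. Set
\[
M(u)=\int|u|^2dx,\quad T(u)=\int|\nabla u|^2dx,\quad P(u)=\int\big(\lambda_1|u|^2+\lambda_2K*|u|^2\big)|u|^2dx,
\]
and define the energy and the virial functional by
\[
E=\tfrac12(T+P),\qquad G=T+\tfrac32P=3E-\tfrac12T .
\]
Problem \eqref{GP} has a maximal solution $u\in C((-T_{min},T_{max});H^1)$, which is unique among solutions locally bounded in $H^1$. It depends continuously on $u_0$ and conserves $M$ and $E$, and $T(u(t))\to\infty$ at a finite endpoint; see \cite{CMS} and \cite[Theorem 4.3.1]{Caz}.

Under \eqref{UR} the relevant energy level at mass $c>0$ is
\[
\gamma(c)=\inf\{E(u):\ M(u)=c,\ G(u)=0\}.
\]
The infimum is attained \cite{AS,BJ}, and we call any minimizer $Q$ a \emph{Ground State}. It generates the standing wave $e^{i\omega t}Q$, with $\omega=\gamma(c)/c$. For $\lambda_2\ne0$, uniqueness and nondegeneracy of Ground States are, to our knowledge, open in general.

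Bellazzini and Forcella proved that data with $E(u_0)<\gamma(M(u_0))$ scatter if $G(u_0)>0$ \cite{BF19}. In \cite{BF} they proved finite time blow-up for $G(u_0)<0$, provided that $u_0$ is cylindrically symmetric and $x_3u_0\in L^2$. For general data Dinh, Forcella and Hajaiej \cite{DFH} obtained an alternative: the solution blows up or \emph{grows up}, that is, it is global and unbounded in $H^1$. At the level $E(u_0)=\gamma(M(u_0))$ their alternative has a third case, convergence to a Ground State along a sequence of times and up to translations. The results above this level in \cite{DFH}, including the blow-up theorem of Gao and Wang recalled there, assume finite variance.

For the cubic NLS, the classical blow-up theorems require finite variance, radial symmetry, or a mixture of the two \cite{Gla,OT,Mar}. Holmer and Roudenko \cite{HR} conjectured that below the threshold no such assumption is needed. This was very recently proved by Yang \cite{Y}, and extended to other local power nonlinearities by Liu and Yang \cite{LY}. Both papers need a strict energy gap. At the threshold, the classification of Duyckaerts and Roudenko \cite{DR} assumes radial symmetry or finite variance when $G<0$; for general data Gustafson and Inui \cite{GI} leave open the possibility of grow-up. Slightly above the threshold, the theory of Nakanishi and Schlag \cite{NS} concerns radial solutions.

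Our main result removes both the symmetry and the decay assumption from the theorem of \cite{BF}, and carries it across the threshold.

\begin{theorem}\label{thm:main}
Assume \eqref{UR}. There exist $c_0,C>0$, depending only on $\lambda_1,\lambda_2$, with the following property. Let $u_0\in H^1(\R^3)$ satisfy $G(u_0)<0$, let $u$ be the maximal solution to \eqref{GP}, and set
\[
M=M(u_0),\qquad \EE=M\big(E(u_0)-\gamma(M)\big).
\]
\begin{enumerate}
\item[(i)] If $\EE<0$, then $u$ blows up in finite time in both directions, and
\begin{equation}\label{lifespan}
T_{min}+T_{max}\le CM^2\log\big(2+|\EE|^{-1}\big).
\end{equation}
\item[(ii)] If $\EE=0$, then at least one of $T_{min},T_{max}$ is finite. If $T_{max}=\infty$, there exist a Ground State $Q$ of mass $M$ and $a>0$ such that, with $\omega=\gamma(M)/M$,
\begin{equation}\label{conv}
\|u(t)-e^{i\omega t}Q\|_{H^1}=O(e^{-at})\qquad\text{as }t\to+\infty .
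\end{equation}
Conversely, for every Ground State $Q$ there is a solution with $\EE=0$ and $G(u_0)<0$ which satisfies \eqref{conv}.
\item[(iii)] If $0<\EE\le c_0\min\{1,M^2G(u_0)^2\}$, then at least one of $T_{min},T_{max}$ is finite. If $T_{max}=\infty$, then $u$ does not grow up:
\[
\limsup_{t\to+\infty}M\,T(u(t))\le6\gamma(1)+C\sqrt\EE .
\]
\end{enumerate}
The corresponding statements hold when $T_{min}=\infty$.
\end{theorem}

For the cubic NLS this completes the classification of \cite{DR}. Let $Q^+$ be the threshold solution with $G<0$ constructed there, which converges to the standing wave as $t\to+\infty$.

\begin{theorem}\label{thm:nls}
Let $\lambda_2=0$ and $\lambda_1<0$, and let $u_0\in H^1(\R^3)$ satisfy $E(u_0)=\gamma(M(u_0))$ and $G(u_0)<0$. Then either $T_{min}$ and $T_{max}$ are both finite, or $u=Q^+$ up to the symmetries of the equation.
\end{theorem}

The last result has no restriction on the energy.

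\begin{theorem}\label{thm:any}
Let $\lambda_1,\lambda_2\in\R$ and let $u$ be any maximal $H^1$ solution to \eqref{GP}.
\begin{enumerate}
\item[(i)] If $T_{max}=\infty$, then $\liminf_{t\to\infty}\frac1t\int_0^tG(u(s))\,ds\ge0$. In particular, $\sup_{0\le t<T_{max}}G(u(t))<0$ implies $T_{max}<\infty$.
\item[(ii)] If $T_{max}<\infty$, then, with $C=C(\lambda_1,\lambda_2)$,
\[
\limsup_{t\to T_{max}}\,(T_{max}-t)\int_0^t\|\nabla u(s)\|_{L^2}^2\,ds\le CM(u_0)^3 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\lambda_2=0$, Theorem \ref{thm:main}(i) with an unspecified function of the gap in place of the logarithm is the theorem of \cite{Y}. The logarithm is optimal as $\EE\to0^-$. Indeed, if $Q$ is a Ground State of unit mass and $s>0$ is small, then $u_0=(1+s)Q$ has $G(u_0)<0$ and $-\EE\sim s^2$. The short-time flow is Lipschitz on bounded sets of $H^1$, so the distance from the standing wave grows at most exponentially until it reaches size one. Hence $T_{max}\gtrsim\log(1/s)$.
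\end{remark}

\begin{remark}
Theorem \ref{thm:any}(i) removes the grow-up alternative from the blow-up criterion of \cite{DFH}. The convergence \eqref{conv}, to a single Ground State and without modulation parameters, improves on \cite{DFH} even for data of finite variance.
\end{remark}

\begin{remark}
By the last assertion of Theorem \ref{thm:main}(ii), blow-up in both directions is false in general at the threshold. It does hold in (ii) and (iii) for real-valued data, by time reversal. We do not prove uniqueness of the solution in \eqref{conv} when $\lambda_2\neq0$, nor do we describe the asymptotics of the global branch in (iii).
\end{remark}

The proofs rest on the following ingredients.
\begin{itemize}
\item We use the virial multiplier of Yang \cite{Y}, which is bounded and adapts to the mass distribution of $u(t)$. It depends on a large parameter $R$, and gives a functional $Z$ with $Z'\le G-\WW$. The remainder $\WW$ is an average of the momentum flux through planes near which there is little mass.
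\item The dipolar field does not vanish where the mass does. We show that it is nevertheless controlled on those planes by the same maximal function that defines the multiplier (Proposition \ref{prop:field}). This gives $-\WW\lesssim T(u)/\log R$, which is enough for Theorem \ref{thm:any}.
\item That bound is not enough at the threshold, since $G$ vanishes at Ground States while $T$ does not. The usual remedy is modulation theory, which needs nondegeneracy. We instead compare $u$ with a function solving the stationary equation exactly \emph{outside a ball}, whose flux through any plane missing the ball is zero. This shows that $\WW$ is a small fraction of $|G|$ (Proposition \ref{prop:flux}).
\item An argument of Banica \cite{Ban}, used for threshold solutions in \cite{DR}, bounds $Z$ by $|G|$. We arrive at $-Z'\gtrsim|G|+|Z|+Z^2$, which drives all three parts of Theorem \ref{thm:main}. In part (iii) it plays the role of the one-pass theorem of \cite{NS}.
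\end{itemize}

\subsection{Notation and plan of the paper}
We write $\|\cdot\|_p$ for the $L^p$ norm and $s_+=\max\{s,0\}$. Implicit constants depend only on $\lambda_1,\lambda_2$. In particular they do not depend on $R$, until $R$ is fixed in Corollary \ref{cor:key}. The scaling $u\mapsto\mu u(\mu^2t,\mu x)$ divides $M$ by $\mu$ and multiplies $T,P,E,G$ by $\mu$. Hence $\gamma(c)=\gamma(1)/c$, and \emph{it suffices to prove the theorems for $M=1$}. We write $S(1)=\{u\in H^1:M(u)=1\}$.

Let $\alpha=\lambda_1-\frac{4\pi}3\lambda_2$, $\beta=4\pi\lambda_2$ and $n=|u|^2$. Define the real vector field $H=H[u]$, the potential and the nonlinearity by
\[
\hat H_l=\frac{\xi_l\xi_3}{|\xi|^2}\hat n\quad(l=1,2,3),\qquad \Phi[u]=\alpha n+\beta H_3,\qquad N(u)=\Phi[u]u .
\]
Then $N(u)$ is the right-hand side of \eqref{GP}, and $P(u)=\alpha\|n\|_2^2+\beta\|H\|_2^2$. This is the Poisson formulation of the model, see \cite{BCW}. Since the Riesz transforms are bounded on $L^p$ for $1<p<\infty$, the map $N:H^1\to L^2$ is continuous and
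\begin{equation}\label{N}
\|N(u)\|_2\lesssim\|u\|_6^3,\qquad \|N(u)-N(v)\|_{6/5}\lesssim(\|u\|_6+\|v\|_6)^2\|u-v\|_2 .
\end{equation}

Section \ref{sec:kernel} contains the estimate for $H$, and Section \ref{sec:var} the variational analysis. In Section \ref{sec:any} we recall the multiplier and prove Theorem \ref{thm:any}. Theorems \ref{thm:main} and \ref{thm:nls} are proved in Section \ref{sec:main}. The virial identities are derived in Appendix \ref{app}.

\section{Weighted estimates for the dipolar kernel}\label{sec:kernel}

Let $u\in H^1\setminus\{0\}$. Fix $j\in\{1,2,3\}$ and write $x=(y,x')$, with $y=x_j$ and $x'\in\R^2$. Set
\[
\rho_j(y)=\int|u|^2dx',\qquad J_j(y)=\im\int\bar u\,\partial_ju\,dx',\qquad q_j(y)=\Big(\int|\partial_ju|^2dx'\Big)^{1/2}.
\]
We drop the index $j$ when it is fixed. Since $H^1(\R^3)\subset H^1(\R;L^2_{x'})\subset C_0(\R;L^2_{x'})$, we have $\rho\in C_0\cap L^1$ and $|(\sqrt\rho)'|\le q$. For the same reason, the maps $u\mapsto\rho'$ and $u\mapsto J$ are continuous from $H^1$ to $L^1\cap L^2(\R)$.

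As in \cite{Y}, consider the averages and the maximal function
\[
\langle\rho\rangle_r(y)=2\int_0^1(1-s)\rho(y+rs)\,ds\quad(r\in\R\setminus\{0\}),\qquad \rho^*=\sup_{r\ne0}\,\langle\rho\rangle_r .
\]
The function $\rho^*$ is positive and continuous, and $\rho^*\ge\rho$. It tends to zero at infinity, because $\rho$ does and $\langle\rho\rangle_r\le2M(u)/|r|$.

For $k>0$ let $p_k(y)=\frac k2e^{-k|y|}$. The identity $e^{-kz}=\int_z^\infty k^2e^{-kr}(r-z)\,dr$ and Fubini's theorem give
\begin{equation}\label{exp}
p_k*\rho=\frac14\int_\R k^3r^2e^{-k|r|}\langle\rho\rangle_r\,dr\le\rho^* .
\end{equation}

\begin{prop}\label{prop:field}
For every $u\in H^1\setminus\{0\}$ and $j\in\{1,2,3\}$,
\[
\int_{\R^3}\frac{|u|^4+|H[u]|^2}{\rho_j^*(x_j)}\,dx\lesssim T(u).
\]
\end{prop}

\begin{proof}
Let a tilde denote the Fourier transform in $x'$. Put $h(y,\xi')=|\tilde n(y,\xi')|^2/\rho(y)$, with $h=0$ where $\rho=0$; there $\tilde n=0$ as well. The Gagliardo--Nirenberg inequality in $\R^2$ gives $\int n^2dx'\lesssim\rho(y)\int|\nabla u|^2dx'$. So, by Plancherel's theorem,
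\begin{equation}\label{h}
\iint h\,dy\,d\xi'\lesssim T(u).
\end{equation}
Since $\rho\le\rho^*$, this settles the term $|u|^4$.

Fix $\xi'\ne0$ and let $k=|\xi'|$. According to whether two, one or none of the indices $l,3$ equal $j$, the symbol $\xi_l\xi_3/|\xi|^2$ has the form
\[
1-\frac{k^2}{\xi_j^2+k^2},\qquad a(\xi')\frac{k\xi_j}{\xi_j^2+k^2},\qquad\text{or}\qquad a(\xi')\frac{k^2}{\xi_j^2+k^2},
\]
with $|a|\le1$. As functions of $\xi_j$, the fractions $k^2/(\xi_j^2+k^2)$ and $k\xi_j/(\xi_j^2+k^2)$ are the Fourier transforms of $p_k$ and $i\operatorname{sgn}(y)p_k$. Thus in every case $|\tilde H_l|\le|\tilde n|+p_k*|\tilde n|$, the convolution being in $y$. By the Cauchy--Schwarz inequality and \eqref{exp},
\[
(p_k*|\tilde n|)^2\le(p_k*\rho)(p_k*h)\le\rho^*\,(p_k*h).
\]
Hence $|\tilde H_l|^2/\rho^*\le2h+2p_k*h$. We integrate in $y$, using $\int p_k=1$, and then in $\xi'$. The claim follows from \eqref{h} and Plancherel's theorem.
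\end{proof}

\section{Variational structure near the Ground States}\label{sec:var}

In this section we assume \eqref{UR}, which reads $\min\{\alpha,\alpha+\beta\}<0$. For $v_\ell(x)=v(x_1,x_2,\ell x_3)$, the quotient $P(v_\ell)/\|v_\ell\|_4^4$ tends to $\alpha$ as $\ell\to0$ and to $\alpha+\beta$ as $\ell\to\infty$. So $P$ takes negative values. If $P(u)<0$, the function $u^\mu=\mu^{3/2}u(\mu\,\cdot)$ satisfies $G(u^\mu)=0$ exactly for $\mu=2T/(3|P|)$, and its energy is then $2T^3/(27P^2)$. Since $MT^3/P^2$ is homogeneous of degree zero in $u$,
\[
\gamma:=\gamma(1)=\inf_{P(u)<0}\frac{2M(u)T(u)^3}{27P(u)^2}\in(0,\infty),
\]
where positivity follows from the Gagliardo--Nirenberg inequality. With $T_*=6\gamma$, this gives
\begin{equation}\label{GN}
D(u):=P(u)+\tfrac23T_*^{-1/2}M(u)^{1/2}T(u)^{3/2}\ge0\qquad\text{for all }u\in H^1 .
\end{equation}

For $u\in S(1)$ we set
\[
\EE(u)=E(u)-\gamma,\qquad \delta(u)=T(u)-T_*,\qquad \Lambda(u)=|\delta(u)|+\sqrt{\EE(u)_+},\qquad\kappa=(T(u)/T_*)^{1/2}.
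\]
Substituting $P=2E-T$ we find
\begin{equation}\label{GD}
G=3\EE-\frac\delta2,\qquad 0\le D=2\EE+\frac{T_*}3(\kappa-1)^2(2\kappa+1)\le2\EE+\frac{\delta^2}{3T_*}\lesssim\Lambda^2 .
\end{equation}
In particular, $\Lambda(u)=0$ if and only if $u$ is a Ground State. By \eqref{GN} we also have $G\ge(1-\kappa)T$, so that
\begin{equation}\label{sign}
G(u)<0\quad\Longrightarrow\quad\delta(u)>0 .
\end{equation}

The first lemma is the argument of \cite{Ban}.

\begin{lemma}\label{lem:banica}
If $u\in S(1)$, $\delta(u)\ge0$, and $\phi$ is a real Lipschitz function, then
\[
\Big|\im\int\bar u\,\nabla\phi\cdot\nabla u\,dx\Big|^2\le\frac32D(u)\int|\nabla\phi|^2|u|^2dx .
\]
\end{lemma}

\begin{proof}
Let $I=\im\int\bar u\,\nabla\phi\cdot\nabla u$ and $b=\int|\nabla\phi|^2|u|^2$; we may assume $b>0$. Multiplication by $e^{is\phi}$ preserves $M$ and $P$, and turns $T$ into $T+2sI+s^2b$. For $s=-I/b$ this equals $T_1=T-I^2/b\in[0,T]$. Then \eqref{GN}, applied to $e^{is\phi}u$, and $T\ge T_*$ give
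\[
D(u)\ge\tfrac23T_*^{-1/2}\big(T^{3/2}-T_1^{3/2}\big)\ge\tfrac23(T-T_1).\qedhere
\]
\end{proof}

Without nondegeneracy we cannot bound the distance from the Ground States by $\Lambda$. We can, however, bound the error in the stationary equation. Define
\[
A=\gamma-\tfrac12\Delta,\qquad \RR(u)=Au+N(u).
\]

\begin{lemma}\label{lem:res}
For every $u\in S(1)$ we have $\|\RR(u)\|_{H^{-1}}\lesssim\Lambda(u)$.
\end{lemma}

\begin{proof}
If $\Lambda\ge1$, then \eqref{N} gives $\|\RR(u)\|_{H^{-1}}\lesssim1+T(u)\lesssim\Lambda$. Let $\Lambda\le1$. The differential $D'$ is Lipschitz on the ball of $H^1$ with center $u$ and radius $1/2$, uniformly in $u$. From $D(u\pm z)\ge0$ and \eqref{GD} we get
\[
|D'(u)z|\le D(u)+C\|z\|_{H^1}^2\lesssim\Lambda^2+\|z\|_{H^1}^2\qquad\text{for }\|z\|_{H^1}\le\tfrac12 .
\]
Taking $\|z\|_{H^1}=\Lambda/2$, or letting $z\to0$ if $\Lambda=0$, we obtain $\|D'(u)\|_{H^{-1}}\lesssim\Lambda$. With respect to the real $L^2$ pairing,
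\[
\tfrac14D'(u)=N(u)-\tfrac\kappa2\Delta u+\gamma\kappa^3u .
\]
Since $|\kappa-1|\lesssim\Lambda$, this differs from $\RR(u)$ by $O(\Lambda)$ in $H^{-1}$.
\end{proof}

\begin{lemma}\label{lem:upgrade}
If $u_1,u_2\in S(1)$ have the same energy and $\Lambda(u_1),\Lambda(u_2)\le1$, then
\[
\Lambda(u_2)+\|u_2-u_1\|_{H^1}\lesssim\Lambda(u_1)+\|u_2-u_1\|_{H^{-1}} .
\]
\end{lemma}

\begin{proof}
Let $z=u_2-u_1$. The energies agree and $P'=4N$, so \eqref{N} gives
\[
\Lambda(u_2)\le\Lambda(u_1)+|P(u_2)-P(u_1)|\le\Lambda(u_1)+C\|z\|_2 .
\]
Moreover $Az=\RR(u_2)-\RR(u_1)-N(u_2)+N(u_1)$. Hence $\|z\|_{H^1}\lesssim\Lambda(u_1)+\Lambda(u_2)+\|z\|_2$, by Lemma \ref{lem:res} and \eqref{N}. We conclude by $\|z\|_2^2\le\|z\|_{H^1}\|z\|_{H^{-1}}$ and Young's inequality.
\end{proof}

The next compactness property is standard, compare \cite{DFH}. We include its short proof.

\begin{lemma}\label{lem:compact}
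If $u_k\in S(1)$ and $\Lambda(u_k)\to0$, then a subsequence converges in $H^1$ after translations.
\end{lemma}

\begin{proof}
By \eqref{GD}, $T(u_k)\to T_*$ and $P(u_k)\to-\frac23T_*$. So $\|u_k\|_4$ stays away from zero. By the vanishing lemma of Lions \cite[Lemma I.1]{Lions}, after extraction and translations $u_k\rightharpoonup Q\ne0$ in $H^1$. The difference $z_k=u_k-Q$ is bounded in $L^4$ and tends to zero in $L^4_{loc}$. Thus $\bar Qz_k\to0$ and $|z_k|^2\rightharpoonup0$ in $L^2$. As $P$ is a bounded quadratic form in $|u|^2\in L^2$, we get $P(u_k)=P(Q)+P(z_k)+o(1)$.

Let $a=M(Q)$ and $b=T(Q)/T_*$, both in $(0,1]$. Applying \eqref{GN} to $Q$ and to $z_k$ yields
\[
1\le a^{1/2}b^{3/2}+(1-a)^{1/2}(1-b)^{3/2}.
\]
This forces $b=1$ and then $a=1$, so the convergence is strong.
\end{proof}

We now construct the comparison function which replaces modulation theory.

\begin{lemma}\label{lem:ext}
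There exist $R_1\ge1$ and $\Lambda_1\in(0,1]$ with the following property. Let $u\in S(1)$ and $\Lambda(u)\le\Lambda_1$. After a translation of $u$, we have $\int_{|x|\le R_1}|u|^2\ge\frac12$, and there is $v\in H^2$ with
\[
\|v-u\|_{H^1}\lesssim\Lambda(u),\qquad \RR(v)=0\ \text{ in }\{|x|>R_1\},\qquad \big\||x|\nabla v\big\|_2\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $\eta\in(0,\frac12)$ be a small constant. There are $R_1,\Lambda_1$ such that, if $\Lambda(u)\le\Lambda_1$, then after a translation
\[
\|\chi u\|_2+\|\chi u\|_4+\|\chi\Phi[u]\|_2\le\eta,\qquad\chi=\mathbf 1_{\{|x|>R_1\}} .
\]
Otherwise, counterexamples with $R_1=k$ and $\Lambda_1=1/k$ would contradict Lemma \ref{lem:compact}.

On $\mathcal B=\{v:\|v-u\|_{H^1}\le\eta\}$ we then have $\|\chi v\|_4+\|\chi\Phi[v]\|_2\le C\eta$. In this proof $C$ is independent of $\eta$ and $R_1$. For $v_1,v_2\in\mathcal B$,
\begin{align*}
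\|\chi(N(v_1)-N(v_2))\|_{4/3}&\le\|\chi\Phi[v_1]\|_2\|v_1-v_2\|_4+\|\Phi[v_1]-\Phi[v_2]\|_2\|\chi v_2\|_4\\
&\le C\eta\|v_1-v_2\|_{H^1}.
\end{align*}
Since $L^{4/3}\subset H^{-1}$, for small $\eta$ the map
\[
v\longmapsto u-A^{-1}\big(\RR(u)+\chi(N(v)-N(u))\big)
\]
is $\frac12$-Lipschitz on $\mathcal B$. By Lemma \ref{lem:res} it moves $u$ by at most $C\Lambda(u)$, so it preserves $\mathcal B$ once $\Lambda_1$ is decreased. Its fixed point $v$ satisfies $\|v-u\|_{H^1}\le2C\Lambda(u)$ and
\[
\RR(v)=(1-\chi)(N(v)-N(u)).
\]
By \eqref{N}, $Av\in L^2$, and so $v\in H^2$.

The decay follows from an Agmon-type estimate. Let $\zeta=\min\{|x|,k\}$. We pair the last equation with $\zeta^2v$ and use $\zeta\le R_1$ on $\{|x|\le R_1\}$:
\begin{align*}
\tfrac12\|\nabla(\zeta v)\|_2^2+\gamma\|\zeta v\|_2^2&=\tfrac12\int|\nabla\zeta|^2|v|^2-\int\Phi[v]|\zeta v|^2+\re\int\RR(v)\zeta^2\bar v\\
&\le CR_1^2+C\eta\|\zeta v\|_4^2 .
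\end{align*}
For small $\eta$ the last term is absorbed on the left. Hence $\|\zeta\nabla v\|_2\le CR_1$, and we let $k\to\infty$.
\end{proof}

\section{A blow-up criterion for arbitrary energies}\label{sec:any}

In this section $\lambda_1,\lambda_2$ are arbitrary. We call \emph{weight} a real function $w\in L^\infty(\R)$ with $w'\in L^2(\R)$. For $u\in H^1$ we define the stress tensor
\begin{equation}\label{S}
S_{jl}[u]=\frac\alpha2n^2\delta_{jl}+\beta\Big(\delta_{l3}\,nH_j-H_jH_l+\frac12\delta_{jl}|H|^2\Big),
\end{equation}
where $\delta_{jl}$ is the Kronecker symbol, and the weighted momentum flux
\begin{equation}\label{Wj}
\WW_j(w,u)=\int_{\R^3}w(x_j)\big(|\partial_ju|^2+S_{jj}[u]\big)dx+\frac14\int_\R w'\rho_j'\,dy .
\end{equation}
For a fixed weight, $\WW_j(w,\cdot)$ is continuous on $H^1$. Since $\int nH_3=\int|H|^2$, we have $\sum_j\int S_{jj}=\frac32P$, and so
\begin{equation}\label{trace}
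\sum_{j=1}^3\WW_j(1,u)=G(u).
\end{equation}

\subsection{The multiplier}
The construction in this subsection and its properties are due to Yang \cite{Y}; see \cite{LY} for the $H^1$ setting. We give the proofs, since we need to track the dependence on the parameter.

Let $R\ge e^2$ and $L=\frac12\log R$. For $u\in S(1)$ and a fixed direction $j$, set $m(y)=\int_{-\infty}^y\rho$ and
\[
w_\theta=\Big(1-\frac\rho\theta\Big)\mathbf 1_{\{\rho^*\le\theta\}},\qquad w=\frac1L\int_{R^{-3/2}}^{R^{-1}}w_\theta\,\frac{d\theta}\theta,\qquad X(y)=\int_{-\infty}^y(1-w).
\]
The average is taken against a probability measure. Thus $0\le w\le1$, and $w=0$ where $\rho^*\ge1/R$.

\begin{lemma}\label{lem:X}
We have $0\le X\le R^{3/2}$, and $w$ is a weight with
\begin{equation}\label{wprime}
\|\sqrt\rho\,w'\|_2\lesssim\frac{\|\nabla u\|_2}{\log R},\qquad\|w'\|_2\lesssim R^{3/4}\|\nabla u\|_2 .
\end{equation}
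If $\check m,\check X$ correspond to another element of $S(1)$ and $m-\check m\in L^2$, then
\begin{equation}\label{mono}
\int(X-\check X)(m-\check m)\,dy\ge0,\qquad\|X-\check X\|_2\le R^{3/2}\|m-\check m\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta$. Let $\Gamma$ be the convex envelope of $F(y)=\frac12y^2-\theta^{-1}\int_0^ym$, and let $U=F-\Gamma\ge0$. We have $U(y)=0$ exactly when the tangent line to $F$ at $y$ lies below $F$, and in that case $\Gamma'(y)=F'(y)$. Taylor's formula reads
\[
F(y+r)-F(y)-rF'(y)=\tfrac12r^2\big(1-\theta^{-1}\langle\rho\rangle_r(y)\big).
\]
Therefore $\{U>0\}=\{\rho^*>\theta\}$, a bounded open set. On each of its components $(a,b)$ the function $\Gamma$ is affine, so $\int_a^bF''=F'(b)-F'(a)=0$. It follows that $\Gamma'$ is Lipschitz, with $\Gamma''=F''\mathbf 1_{\{U=0\}}=w_\theta$. Thus
\[
X_\theta:=y-\Gamma'=\frac m\theta+U'=\int_{-\infty}^y(1-w_\theta)
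\]
is nondecreasing, with limits $0$ and $1/\theta$. Integrating by parts and using $w_\theta U=\check w_\theta\check U=0$, we get
\[
\frac1\theta\int(X_\theta-\check X_\theta)(m-\check m)=\|X_\theta-\check X_\theta\|_2^2+\int(\check w_\theta U+w_\theta\check U)\ge\|X_\theta-\check X_\theta\|_2^2 .
\]
In particular $\|X_\theta-\check X_\theta\|_2\le\theta^{-1}\|m-\check m\|_2$. Averaging in $\theta$ proves \eqref{mono} and the bound on $X$.

Next, let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator. For $0\le s\le1$,
\[
|\sqrt\rho(y+rs)-\sqrt\rho(y)|\le|r|\,\mathcal Mq(y),\qquad\int_0^1\rho(y+rs)\,ds\le2\langle\rho\rangle_{2r}(y)\le2\rho^*(y).
\]
Hence
\[
|\langle\rho\rangle_r'(y)|=\Big|\frac2r\int_0^1\big(\rho(y+rs)-\rho(y)\big)ds\Big|\le6\sqrt{\rho^*(y)}\,\mathcal Mq(y).
\]
The bound is independent of $r$. So $\rho^*$ is locally absolutely continuous, and its derivative obeys the same bound.

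Put $\tau=\min\{R^{-1},\max\{\rho^*,R^{-3/2}\}\}$. Then $Lw=\int_\tau^{1/R}(1-\rho/\theta)\,d\theta/\theta$, so
\[
Lw'=-\Big(1-\frac\rho\tau\Big)\frac{\tau'}\tau-\Big(\frac1\tau-R\Big)\rho' .
\]
This vanishes a.e.\ on $\{\rho^*\ge1/R\}$. Elsewhere $\rho\le\rho^*\le\tau$, and thus $L|w'|\lesssim\tau^{-1/2}\mathcal Mq$. Both estimates in \eqref{wprime} follow from $\|\mathcal Mq\|_2\lesssim\|\nabla u\|_2$.
\end{proof}

\subsection{The virial inequality}
Let $w_j,X_j$ be the functions associated with $u\in S(1)$ in the direction $j$, and define
\[
Z(u)=\sum_{j=1}^3\int X_jJ_j\,dy,\qquad\WW(u)=\sum_{j=1}^3\WW_j(w_j,u).
\]
Since $w_j\le(R\rho_j^*)^{-1}$, Proposition \ref{prop:field} gives
\begin{equation}\label{wfield}
\int w_j(x_j)\big(n^2+|H|^2\big)dx\lesssim R^{-1}T(u).
\end{equation}
The kinetic term in \eqref{Wj} is nonnegative, $|S_{jj}|\lesssim n^2+|H|^2$, and $|\rho_j'|\le2\sqrt{\rho_j}\,q_j$. So \eqref{wfield} and Lemma \ref{lem:X} yield
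\begin{equation}\label{rough}
-\WW(u)\le\frac{C_1}{\log R}\,T(u),\qquad Z(u)^2\le3R^3\,T(u),
\end{equation}
with $C_1$ independent of $R$.

\begin{prop}\label{prop:virial}
Let $u$ be a solution to \eqref{GP} of unit mass. Then $Z(t)=Z(u(t))$ is locally Lipschitz, and
\[
Z'(t)\le G(u(t))-\WW(u(t))\qquad\text{for a.e. }t .
\]
\end{prop}

\begin{proof}
Fix $j$, and let $t<t+h$ range in a compact interval of existence. The continuity equation $\partial_t\rho+\partial_yJ=0$ gives
\[
m(t+h)-m(t)=-hJ^h,\qquad J^h=\frac1h\int_t^{t+h}J(s)\,ds\in L^2(\R).
\]
By \eqref{mono}, the increment $Y=X(t+h)-X(t)$ satisfies $\int YJ^h\le0$ and $\|Y\|_2\le hR^{3/2}\|J^h\|_2$. Applying \eqref{dyn} with the frozen multiplier $X(t)$, we get
\[
\int X(t+h)J(t+h)-\int X(t)J(t)=\int_t^{t+h}\WW_j\big(1-w(t),u(s)\big)\,ds+\int YJ(t+h).
\]
Both terms on the right are $O(h)$, which proves the Lipschitz bound. Since $J$ is continuous in time with values in $L^2$, the last term is at most $\|Y\|_2\|J(t+h)-J^h\|_2=o(h)$. We divide by $h$, let $h\to0^+$, sum over $j$ and use \eqref{trace}.
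\end{proof}

\subsection{Proof of Theorem \ref{thm:any}}
Let $M=1$ and $0<\eta\le\frac14$. Choose $R$ with $C_1/\log R\le\eta$, and put $B=3R^3$. By Proposition \ref{prop:virial} and \eqref{rough},
\begin{equation}\label{ric}
Z'\le3E-\big(\tfrac12-\eta\big)T(u)\le3E_+-\frac{Z^2}{4B}.
\end{equation}
Suppose that $Z(t)<-\sqrt{24BE_+}$ at some time $t$. From then on $Z$ decreases and $Z'\le-Z^2/(8B)$, whence $T_{max}-t\le8B/|Z(t)|$. So at every time
\[
-Z(t)\le\sqrt{24BE_+}+\frac{8B}{T_{max}-t},
\]
where the last term is zero if $T_{max}=\infty$. Integrating \eqref{ric}, we obtain
\[
\big(\tfrac12-\eta\big)\int_0^tT(u(s))\,ds\le3Et+Z(0)+\sqrt{24BE_+}+\frac{8B}{T_{max}-t}.
\]
The choice $\eta=\frac14$ gives (ii). If $T_{max}=\infty$, we divide by $t$, let $t\to\infty$, and then let $\eta\to0$. This gives $\limsup_{t\to\infty}\frac1t\int_0^tT(u)\le6E$, which is (i) because $G=3E-\frac12T$. \qed

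\section{Blow-up below, at and above the threshold}\label{sec:main}

From now on we assume \eqref{UR}.

\subsection{Estimate of the remainder $\WW$ near the Ground States}
Let $R_1,\Lambda_1$ be as in Lemma \ref{lem:ext}. In the next statement it is essential that neither $\Lambda_1$ nor $C_2$ depends on $R$.

\begin{prop}\label{prop:flux}
There is $C_2>0$ such that, for all $R\ge24R_1$ and all $u\in S(1)$ with $\Lambda=\Lambda(u)\le\Lambda_1$,
\[
|\WW(u)|\le C_2\Big(\frac1{\log R}+\Lambda\Big)\Lambda .
\]
\end{prop}

\begin{proof}
The functional $\WW$ is translation invariant, so we may take $u$ and $v$ as in Lemma \ref{lem:ext}. Fix $j$, and let $\rho,w$ be the functions associated with $u$.

\emph{The support of $w$.} Put $a=R/24\ge R_1$. At least half of the mass of $\rho$ lies in $[-a,a]$. For $|y|\le a$, inequality \eqref{exp} with $k=1/(2a)$ gives
\[
\rho^*(y)\ge\frac1{4a}\cdot\frac1e\cdot\frac12=\frac3{eR}>\frac1R .
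\]
Thus $w=0$ on $[-a,a]$. On the remaining region $\Omega=\{|x_j|>a\}$ we have $\|\nabla v\|_{L^2(\Omega)}\lesssim R^{-1}$.

\emph{The flux of $v$.} Let $\rho_v(y)=\int|v|^2dx'$. Since $v\in H^2$, we have $\rho_v'\in W^{1,1}(\R)$, and the function
\[
\sigma(y)=\int\big(|\partial_jv|^2+S_{jj}[v]\big)dx'-\tfrac14\rho_v''(y)
\]
is integrable. An integration by parts gives $\WW_j(g,v)=\int g\sigma$ for every weight $g$. Now $\RR(v)=0$ in $\{|x|>R_1\}$, so \eqref{stat} shows that $\int\varphi'\sigma=0$ for all real $\varphi\in C_c^\infty(\{|y|>R_1\})$. Hence $\sigma$ is constant on each of the two half-lines forming $\{|y|>R_1\}$. Being integrable, it vanishes there. We conclude that
\[
\WW_j(w,v)=0 .
\]

\emph{Comparison of $u$ and $v$.} Let $z=v-u$, so that $\|z\|_{H^1}\lesssim\Lambda$. We estimate the three terms of $\WW_j(w,u)-\WW_j(w,v)$. First,
\[
\int w\,\big||\partial_ju|^2-|\partial_jv|^2\big|\,dx\le2\|\nabla v\|_{L^2(\Omega)}\|\nabla z\|_2+\|\nabla z\|_2^2\lesssim R^{-1}\Lambda+\Lambda^2 .
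\]
Second, $S_{jj}[u]$ is a quadratic form in $Y[u]=(|u|^2,H[u])$. We have $\|Y[v]-Y[u]\|_2\lesssim\Lambda$, and $\|wY[u]\|_2\lesssim R^{-1/2}$ by \eqref{wfield}. Therefore
\[
\int w\,\big|S_{jj}[u]-S_{jj}[v]\big|\,dx\lesssim R^{-1/2}\Lambda+\Lambda^2 .
\]
Third, $\rho_v'-\rho'=2\re\int(\bar u\,\partial_jz+\bar z\,\partial_jv)\,dx'$. So \eqref{wprime} gives
\begin{align*}
\int|w'|\,|\rho_v'-\rho'|\,dy&\le2\|\sqrt\rho\,w'\|_2\|\nabla z\|_2+2\|w'\|_2\|z\|_{L^\infty_yL^2_{x'}}\|\nabla v\|_{L^2(\Omega)}\\
&\lesssim\frac\Lambda{\log R}+R^{-1/4}\Lambda .
\end{align*}
Adding these bounds and summing over $j$ ends the proof.
\end{proof}

A single value of $R$ now serves for all energies up to a level above the threshold.

\begin{corollary}\label{cor:key}
There exist $R$ and $\delta_1>0$, depending only on $\lambda_1,\lambda_2$, such that every $u\in S(1)$ with $\EE(u)\le\delta_1^2$ and $\delta(u)\ge\sqrt{\EE(u)_+}$ satisfies
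\[
G(u)-\WW(u)\le-\tfrac14\delta(u),\qquad|Z(u)|+Z(u)^2\lesssim\delta(u).
\]
\end{corollary}

\begin{proof}
Take $\delta_1=\min\{\frac1{24},\frac{\Lambda_1}2,\frac1{64C_2}\}$. The assumptions give $\Lambda\le2\delta$ and $\EE\le\delta_1\delta$, so $G\le-\frac38\delta$ by \eqref{GD}. If $\delta\le\delta_1$, Proposition \ref{prop:flux} gives
\[
-\WW\le\Big(\frac{2C_2}{\log R}+\frac1{16}\Big)\delta .
\]
If $\delta\ge\delta_1$, then \eqref{rough} gives
\[
-\WW\le\frac{C_1}{\log R}\Big(1+\frac{T_*}{\delta_1}\Big)\delta .
\]
We fix $R\ge24R_1$ so large that both bounds are at most $\delta/8$. This proves the first claim.

Lemma \ref{lem:banica} with $\phi(x)=\sum_j\int_0^{x_j}X_j$, together with \eqref{GD}, gives
\begin{equation}\label{ZD}
|Z(u)|\lesssim\sqrt{D(u)}\lesssim\delta(u).
\end{equation}
Combining this with \eqref{rough}, we get $Z^2\lesssim\min\{\delta^2,1+\delta\}\lesssim\delta$.
\end{proof}

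\subsection{Proof of Theorem \ref{thm:main}}
Let $u$ be a solution of unit mass with $\EE\le\delta_1^2$. Write $\delta(t)=\delta(u(t))$ and $\psi(t)=e^{-i\gamma t}u(t)$, so that $i\partial_t\psi=\RR(\psi)$. We call a time interval \emph{admissible} if $\delta(t)\ge\sqrt{\EE_+}$ on it. On such an interval, Proposition \ref{prop:virial} and Corollary \ref{cor:key} give, for some $c=c(\lambda_1,\lambda_2)>0$,
\begin{equation}\label{master}
-Z'\ge\tfrac14\delta\ge c\,\big(\delta+|Z|+Z^2\big)\qquad\text{a.e.}
\end{equation}
We first show that the variation of $Z$ controls the motion of $\psi$.

\begin{lemma}\label{lem:trap}
There is $\varepsilon_1=\varepsilon_1(\lambda_1,\lambda_2)>0$ with the following property. Let $s,t$ be the endpoints, in either order, of a compact admissible interval, and suppose that $\nu:=\delta(s)+|Z(t)-Z(s)|\le\varepsilon_1$. Then
\[
\delta(t)+\|\psi(t)-\psi(s)\|_{H^1}\lesssim\nu .
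\]
\end{lemma}

\begin{proof}
On the interval we have $\Lambda\le2\delta$, and $Z$ is monotone. For $t'$ between $s$ and $t$, Lemma \ref{lem:res} and \eqref{master} yield
\[
\|\psi(t')-\psi(s)\|_{H^{-1}}\lesssim\Big|\int_s^{t'}\delta\Big|\le4\nu .
\]
By Lemma \ref{lem:upgrade}, whenever $\Lambda(\psi(t'))\le1$ we have $\Lambda(\psi(t'))+\|\psi(t')-\psi(s)\|_{H^1}\le C\nu$. Choose $\varepsilon_1\le\frac12$ with $C\varepsilon_1\le\frac12$. Since $\Lambda(\psi(s))\le2\nu\le1$, continuity shows that $\Lambda\le\frac12$ on the whole interval, and the claim follows.
\end{proof}

Assume now that $G(u_0)<0$. Then $\delta(0)>0$ by \eqref{sign}.

\medskip
\noindent\emph{Proof of (i).}
By \eqref{GD}, $\delta(t)^2\ge6T_*|\EE|$ at all times, so $\delta(t)\ge\sqrt{6T_*|\EE|}$ by continuity. The whole interval of existence is thus admissible, and \eqref{master} gives
\[
T_{min}+T_{max}\lesssim\int_\R\frac{dz}{\sqrt{|\EE|}+|z|+z^2}\lesssim\log\big(2+|\EE|^{-1}\big).
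\]

\medskip
\noindent\emph{Proof of (ii).}
If $\delta(t_0)=0$ for some $t_0$, then $\RR(u(t_0))=0$ by Lemma \ref{lem:res}. By uniqueness $u$ would be a standing wave, contradicting $\delta(0)>0$. So $\delta>0$ at all times, \eqref{master} holds throughout, and $Z$ is strictly decreasing.

If $Z(t_0)\le0$ for some $t_0$, then $Z<0$ afterwards, and $Z'\le-cZ^2$ forces $T_{max}<\infty$. In the same way, $Z(t_0)\ge0$ forces $T_{min}<\infty$. Hence one of the two times is finite.

Suppose that $T_{max}=\infty$. Then $Z>0$ at all times, and \eqref{master} gives
\begin{equation}\label{decay}
0<Z(t)\le Z(0)e^{-ct}\quad(t\ge0),\qquad\int_0^\infty\delta(t)\,dt\le4Z(0).
\end{equation}
Choose $s_k\to\infty$ with $\delta(s_k)\to0$. For $t$ large and $s_k\ge t$, Lemma \ref{lem:trap} yields
\[
\|\psi(t)-\psi(s_k)\|_{H^1}\lesssim\delta(s_k)+Z(t).
\]
Thus $\psi(s_k)$ is a Cauchy sequence in $H^1$. Its limit $Q\in S(1)$ has $\Lambda(Q)=0$, so it is a Ground State. Letting $k\to\infty$ we obtain $\|\psi(t)-Q\|_{H^1}\lesssim Z(t)$, which proves \eqref{conv}.

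For the converse, let $Q\in S(1)$ be a Ground State. Let $u_k$ be the solution with datum $Q^{\mu_k}=\mu_k^{3/2}Q(\mu_k\,\cdot)$, where $\mu_k\downarrow1$, and let $\psi_k=e^{-i\gamma t}u_k$. These data converge to $Q$ in $H^1$, and they satisfy $D=0$ and $\delta>0$. Hence $\EE(u_k)<0$ by \eqref{GD}, $G(u_k(0))<0$, and $Z(u_k(0))=0$ by \eqref{ZD}.

Fix a small $\delta_*>0$. By (i), $u_k$ blows up backward in time, so for large $k$ there is $t_k<0$ with $\delta(u_k(t_k))=\delta_*$. Continuous dependence implies $t_k\to-\infty$. By \eqref{ZD} and \eqref{master},
\[
0\le Z(u_k(t_k+t))\lesssim\delta_*e^{-ct}\qquad\text{for }0\le t\le|t_k| .
\]
If $\delta_*$ is small enough, Lemma \ref{lem:trap} applies with $s=0$ and gives
\begin{equation}\label{approx}
\|\psi_k(t_k+t)-Q^{\mu_k}\|_{H^1}\lesssim\delta(Q^{\mu_k})+e^{-ct}\qquad\text{for }0\le t\le|t_k| .
\end{equation}
So the solutions $v_k(t)=e^{i\gamma t}\psi_k(t_k+t)$ are bounded in $H^1$ on $[0,|t_k|]$, with time derivatives bounded in $H^{-1}$. Along a subsequence, $v_k(t)\rightharpoonup v(t)$ in $H^1$ for every $t\ge0$. Then $v_k(t)\to v(t)$ in $L^4_{loc}$ and $\Phi[v_k(t)]\rightharpoonup\Phi[v(t)]$ in $L^2$, so $v$ solves the equation. By uniqueness it is the solution with datum $v(0)$, and it conserves mass and energy.

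By \eqref{approx}, $v$ satisfies \eqref{conv}. Hence $M(v)=1$ and $E(v)=\gamma$. It follows that $v_k(0)\to v(0)$ strongly in $L^2$, and therefore in $L^4$. Since $T=2E-P$ and $E(v_k)\to\gamma$, we get $\delta(v(0))=\delta_*$. Thus $G(v(0))=-\delta_*/2<0$, as required.

\medskip
\noindent\emph{Proof of (iii).}
Take $c_0\le\delta_1^2$ and put $\varepsilon=\sqrt\EE\le\sqrt{c_0}$. Let $(a,b)$ be a connected component of $\{t:\delta(t)>\varepsilon\}$. On it $-Z'\ge c(\varepsilon+Z^2)$ by \eqref{master}, so $(a,b)$ is bounded.

Suppose that $a$ and $b$ both belong to $(-T_{min},T_{max})$. Then $\delta(a)=\delta(b)=\varepsilon$. By \eqref{ZD} and monotonicity, $|Z|\lesssim\varepsilon$ on $[a,b]$. For small $c_0$, Lemma \ref{lem:trap} with $s=a$ gives
\begin{equation}\label{excursion}
\delta(t)\le C_3\varepsilon\qquad\text{on }[a,b],
\end{equation}
where $C_3\ge1$ does not depend on $c_0$.

On the other hand, \eqref{GD} and the hypothesis of (iii) give
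\[
\delta(0)=6\EE-2G(u_0)\ge2\varepsilon/\sqrt{c_0}>C_3\varepsilon
\]
if $c_0$ is small. Hence the component containing $t=0$ has $-T_{min}$ or $T_{max}$ as an endpoint. As the component is bounded, this endpoint is finite.

If $T_{max}=\infty$, that component is $(-T_{min},b)$ with $b<\infty$, and \eqref{excursion} applies to all the others. Thus $T(u(t))\le T_*+C_3\sqrt\EE$ for $t\ge b$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:nls}}
Duyckaerts and Roudenko \cite{DR} proved the following for the focusing cubic NLS. If $u_0$ has finite variance, $M(u_0)E(u_0)=M(Q)E(Q)$ and $M(u_0)T(u_0)>M(Q)T(Q)$, then either the interval of existence is bounded or $u=Q^+$ up to symmetries. By \eqref{sign} and time reversal, it is enough to show that $T_{max}=\infty$ implies $|x|u_0\in L^2$. As in \cite{GI}, we deduce this from the convergence to $Q$.

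Let $M=1$ and $\zeta=\min\{|x|,k\}$. By the continuity equation, Lemma \ref{lem:banica} and \eqref{GD},
\[
\Big|\frac d{dt}\|\zeta u\|_2^2\Big|=\Big|\im\int\bar u\,\nabla(\zeta^2)\cdot\nabla u\,dx\Big|\lesssim\delta(t)\|\zeta u\|_2 ,
\]
uniformly in $k$. Then \eqref{conv} and \eqref{decay} give $\|\zeta u_0\|_2\le\||x|Q\|_2+CZ(0)$. The right-hand side is finite because $Q$ decays exponentially, and we let $k\to\infty$. \qed

\appendix
\section{Virial identities for the dipolar interaction}\label{app}

\begin{lemma}
Let $X\in L^\infty(\R)$ be a real function, independent of time, such that $X'$ is a weight. We regard $X$ as a function of $x_j$. For all $v\in H^2$ and $\omega\in\R$,
\begin{equation}\label{stat}
\re\int\big(-\tfrac12\Delta v+N(v)+\omega v\big)\overline{(2X\partial_jv+X'v)}\,dx=\WW_j(X',v).
\end{equation}
For every $H^1$ solution $u$ to \eqref{GP},
\begin{equation}\label{dyn}
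\frac d{dt}\int XJ_j\,dy=\WW_j(X',u(t)).
\end{equation}
\end{lemma}

\begin{proof}
Let $n=|v|^2$ and $H=H[v]$. By definition, $\operatorname{div}H=\partial_3n$ and $\partial_jH_l=\partial_lH_j$. The classical computation of the Maxwell stress tensor gives
\[
n\,\partial_jH_3=\partial_3(nH_j)-H_j\operatorname{div}H=\partial_3(nH_j)-\operatorname{div}(H_jH)+\tfrac12\partial_j|H|^2 .
\]
So $n\,\partial_j\Phi[v]=\sum_l\partial_lS_{jl}[v]$, with $S$ as in \eqref{S}.

Put $f=2X\partial_jv+X'v$. This function belongs to $H^1$, because $X''\in L^2_y$ and $v\in L^\infty_yL^2_{x'}$. We have $\re(v\bar f)=\partial_j(Xn)$. Thus the term with $\omega$ vanishes, and
\[
\re\int N(v)\bar f=-\int Xn\,\partial_j\Phi[v]=\int X'S_{jj}[v].
\]
Finally,
\[
\tfrac12\re\int\nabla v\cdot\nabla\bar f=\int X'|\partial_jv|^2+\tfrac12\int\partial_j\big(X|\nabla v|^2\big)+\tfrac14\int X''\partial_jn ,
\]
and the middle integral is zero. This proves \eqref{stat}.

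Let $u^\epsilon$ be a spatial mollification of $u$. It is $C^1$ in time with values in $H^2$, and
\[
i\partial_tu^\epsilon=-\tfrac12\Delta u^\epsilon+N(u^\epsilon)+g^\epsilon,\qquad g^\epsilon=N(u)^\epsilon-N(u^\epsilon).
\]
Locally uniformly in time, $u^\epsilon\to u$ in $H^1$, and $g^\epsilon\to0$ in $L^2$ because $N:H^1\to L^2$ is continuous. An integration by parts and \eqref{stat} give
\[
\frac d{dt}\im\int X\,\overline{u^\epsilon}\,\partial_ju^\epsilon\,dx=\re\int(i\partial_tu^\epsilon)\overline{(2X\partial_ju^\epsilon+X'u^\epsilon)}\,dx=\WW_j(X',u^\epsilon)+o(1).
\]
Integrating in time and letting $\epsilon\to0$, we obtain \eqref{dyn}.
\end{proof}

\end{document}
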